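\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[The existence problem for Hamiltonian circle actions]{The existence of a Hamiltonian circle action is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in each even dimension $2n\geq 6$, no algorithm decides whether a closed symplectic manifold has a nontrivial Hamiltonian circle action. To each word $w$ in a finitely presented group we attach a symplectic manifold of dimension $2n$, and it has such an action exactly when $w=1$. The obstruction is an intersection number in the group ring of a fundamental group. We also construct one closed symplectic manifold, with virtually nilpotent fundamental group, for which it is undecidable which of its cyclic covers have a Hamiltonian circle action.
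\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold. Call $M$ \emph{symmetric} if it has a nontrivial Hamiltonian $S^1$ action. This is the same as having a nontrivial Hamiltonian action of some compact connected Lie group. A basic problem of the subject is to tell which manifolds are symmetric.

In dimension four there is a good answer. Karshon \cite{Ka} classified the actions, and they live on blow-ups of $\CP^2$ and of ruled surfaces. See \cite{HK} for an algorithm which lists them on a blow-up of an irrational ruled surface. In higher dimensions, many necessary conditions are known. For instance, a symmetric manifold is uniruled \cite{Mc}, and the type of the fixed point set constrains the Betti numbers and the Chern classes (see \cite{Cho, L3} for recent results). The fundamental group is governed by a theorem of H.~Li.

\begin{theorem}[\cite{L1, L2}]\label{thmLi}
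For a Hamiltonian circle action on a closed connected manifold $M$, the minimum and the maximum of the moment map, all the reduced spaces, and the orbit space have fundamental group isomorphic to $\pi_1(M)$.
\end{theorem}

Thus a large fundamental group forces the extremal fixed components to be large. In this paper we use this principle to show that, above dimension four, the problem has no effective answer.

\begin{theorem}\label{thmword}
Let $G$ be a group given by a finite presentation, and let $n\geq 3$. There is an explicit family of closed symplectic $2n$-manifolds $M_w$, indexed by the words $w$ in the generators, with the following properties.

1. If $w=1$ in $G$, then $M_w$ is symmetric.

2. If $w\neq 1$ in $G$, then no closed symplectic manifold homotopy equivalent to $M_w$ is symmetric.

In particular, it is undecidable whether a closed symplectic $2n$-manifold is symmetric.
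\end{theorem}

The last sentence follows by taking a group with unsolvable word problem (Novikov--Boone, see \cite{Ro}). By Part 2, the problem stays undecidable if we are allowed to deform the symplectic form, or to replace it by any other. The manifolds $M_w$ all have the same fundamental group, real cohomology ring, Chern classes and symplectic class. For $n=3$, they are blow-ups of one manifold $B\times S^2$ along homologous spheres.

The word problem is not the only source of undecidability. Virtually nilpotent groups have solvable word problem, and yet we have the following.

\begin{theorem}\label{thmcover}
There are a closed symplectic manifold $M$ with virtually nilpotent fundamental group, and an epimorphism $\pi_1(M)\to\Z$, with this property. If $M_k$ is the associated $k$-fold cyclic cover, with the pulled back symplectic form, then the set $\{k\mid M_k \text{ is symmetric}\}$ is not recursive.
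\end{theorem}

Part 2 of Theorem~\ref{thmword} comes from a new obstruction. We say that a closed connected oriented manifold $Y$ is \emph{essential} if its top real cohomology is pulled back from $B\pi_1(Y)$. For a closed oriented $4$-manifold $B$, we identify $\pi_2(B)$ with the second homology of the universal cover $\tilde B$. We write a dot for the intersection number in $\tilde B$.

\begin{theorem}\label{thmobs}
Let $B$ be an essential $4$-manifold. Let $V$ be the blow-up of $B\times S^2$ along an embedded $2$-sphere $Z$ with complex normal bundle. Let $C\in\pi_2(B)$ be the class of the projection of $Z$, and assume that $C$ is nonzero in $H_2(B;\R)$. Let $X$ be a product of $j\geq 0$ closed surfaces of genus two. If $V\times X$ is homotopy equivalent to a symmetric manifold, then
$$C\cdot gC=0\qquad\text{for all } g\in\pi_1(B),\ g\neq 1.$$
\end{theorem}

For example, suppose that $B$ is symplectic and that $Z$ is a symplectic sphere in $B\times\{\text{point}\}$. The rotation of $S^2$ about this point lifts to $V$, and the conclusion holds because the lifts of $Z$ to $\tilde B$ are disjoint. Theorem~\ref{thmobs} says that any Hamiltonian circle action imposes the same algebraic disjointness.

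Let us describe the proof of Theorem~\ref{thmword}. Step 1 is Theorem~\ref{thmobs}. We show that the minimum and the maximum are homological sections of $V\times X\to B\times X$, even with coefficients in the von Neumann algebra of $\pi_1(B)$. We also show that one of them meets the exceptional divisor in a nonzero multiple of $C\times X$. In Step 2, we start from a sphere in $B$ which meets an exceptional sphere twice. We use the $S^2$ direction to separate its two hemispheres, and we drag one hemisphere around the loop $w$. If $w=1$, a Hamiltonian isotopy undoes this. If $w\neq 1$, it makes $C\cdot wC$ nonzero. For Theorem~\ref{thmcover}, we use sphere bundles over a Lagrangian torus fibration, and we reduce to Hilbert's tenth problem.

\begin{remark}\label{remexplicit}
By ``explicit'' we mean the following. There are a fixed symplectic manifold, a fixed hypersurface in it, and one fixed gluing map for each generator. We get $M_w$ by cutting along the hypersurface and regluing by the composition of these maps spelled by $w$ (see Section~4). In Theorem~\ref{thmcover}, the input is just the integer $k$. All our examples have infinite fundamental group. We do not know what happens for simply connected manifolds.
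\end{remark}

Encoding group theory in manifolds goes back to Markov. In symplectic topology, Seidel \cite{Se} and McLean \cite{ML} used it to prove undecidability results for the recognition of open manifolds. Our $4$-manifold is built by the method of Gompf \cite{Go}. The use of quadratic Diophantine equations in homotopy theory, through cup products, is taken from \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner \cite{CK}. The symplectic forms in Section~5 come from Sternberg's minimal coupling \cite{St, GLS}.

The paper is arranged as follows. Section~2 recalls equivariant localization and proves two lemmas on fixed point sets. Sections~3, 4 and 5 prove Theorems~\ref{thmobs}, \ref{thmword} and \ref{thmcover}, in this order.

\section{Localization and the fundamental group}

In this section, $M$ is a closed connected symplectic $2n$-manifold with a nontrivial Hamiltonian circle action. After dividing by the kernel, we assume that the action is effective. Let $F_-$ and $F_+$ be the minimum and the maximum of the moment map. They are connected, and they are the only local extrema. We call the other fixed components \emph{interior}. Cohomology has real coefficients unless we say otherwise, and $t$ is the generator of $H^2(BS^1)$. We write $P_W(z)$ for the Poincar\'e polynomial of a space $W$.

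\begin{theorem}[\cite{Ki, AB, BV}]\label{thmloc}
Let $F$ run over the fixed components. Let $\lambda_F$ be the Morse index of $F$, and let $\mathrm{Eu}_F$ be the equivariant Euler class of its normal bundle.

1. $P_M=\sum_F z^{\lambda_F}P_F$. The $\R[t]$-module $H^*_{S^1}(M)$ is free, and its quotient by $t$ is $H^*(M)$.

2. Restriction $H^*_{S^1}(M)\to\bigoplus_F H^*(F)[t]$ is an isomorphism after inverting $t$.

3. $\int_M\alpha=\sum_F\int_F\alpha/\mathrm{Eu}_F$ for all $\alpha\in H^*_{S^1}(M)$.
\end{theorem}

If $\hat a$ is an equivariant extension of $a\in H^2(M)$, we define $a_F\in\R$ by
$$\hat a|_F=a|_F+a_Ft.$$
Changing the extension adds the same constant to all the $a_F$.

The Borel construction $M\times_{S^1}ES^1$ fibers over $\CP^\infty$, and a fixed point gives a section. So it has the same fundamental group as $M$. Hence every local system on $M$, and every map from $M$ to an aspherical complex, extends to the Borel construction. On $F\times\CP^\infty$, the extension is pulled back from $F$, up to isomorphism or homotopy. In particular, a class $\beta$ pulled back from an aspherical complex has an equivariant extension which restricts to $\beta|_F$ on each $F$. We always use this extension, and we still call it $\beta$.

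\begin{lemma}\label{lemext}
Let $Y$ be an essential manifold of dimension $2n-2$, with top class $\nu$ of integral one. Let $p:M\to Y$ be a map such that $\int_M a\,p^*\nu=1$ for some integral class $a$. Then $F_-$ and $F_+$ have codimension two, and $p$ has degree $\pm1$ on each of them. Moreover, $a_{F_-}-a_{F_+}=\pm\int_Ma\,p^*\nu$ for all $a\in H^2(M)$.
\end{lemma}

\begin{proof}
The class $p^*\nu$ vanishes on the fixed components of codimension greater than two. A fixed component of codimension two is a local extremum, so it is $F_-$ or $F_+$. Its normal weight is $\pm1$, with opposite signs in the two cases.

Put $d_\pm=\int_{F_\pm}p^*\nu\in\Z$. Localizing $\int_Mp^*\nu=0$ gives $d_-=d_+=:d$. Localizing $\hat a\,p^*\nu$ then gives
$$\int_Ma\,p^*\nu=\pm d\,(a_{F_-}-a_{F_+}).$$
Up to sign, $a_{F_-}-a_{F_+}$ is the value of $a$ on the sphere swept out by a path from $F_-$ to $F_+$. So it is an integer when $a$ is integral. The hypothesis now gives $d=\pm1$.
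\end{proof}

Let $\pi$ be a countable group, and let $\cN$ be its group von Neumann algebra. Every $\cN$-module has a dimension in $[0,\infty]$. This dimension is additive in short exact sequences, $\dim\cN=1$, and a nonzero submodule of $\cN$ has positive dimension (see \cite[Chapter~6]{Lu}). Let $\cA$ be a local system of free rank one right $\cN$-modules on a finite complex $W$. We put
$$b(W)=\sum_i\dim H^i(W;\cA).$$
The cellular cochain complex consists of finitely generated free modules, so additivity gives $b(W)\geq|\chi(W)|$.

The next lemma is Borel's inequality for these coefficients, with its usual proof.

\begin{lemma}\label{lemborel}
For every such local system on $M$, we have $\sum_Fb(F)\leq b(M)$.
\end{lemma}

\begin{proof}
Extend $\cA$ to the Borel construction. The manifold $M$ is obtained from its fixed point set by attaching finitely many cells $(S^1/\Z_m)\times D^i$. A finite group has no higher cohomology with coefficients in a rational vector space. So, for large $q$,
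$$H^q_{S^1}(M;\cA)\cong\bigoplus_F\ \bigoplus_{i\equiv q\ (2)}H^i(F;\cA).$$
Hence the dimensions in degrees $q$ and $q+1$ add up to $\sum_Fb(F)$. By the Serre spectral sequence over $\CP^\infty$, they add up to at most $b(M)$.
\end{proof}

\section{Proof of Theorem~\ref{thmobs}}

Let $M$ be homotopy equivalent to $V\times X$, and let it carry an effective Hamiltonian circle action. We use the homotopy equivalence to identify cohomology groups and local systems. It may reverse orientation, but this only changes signs which play no role below.

Put $Y=B\times X$, and let $p:M\to Y$ be the projection. The manifold $Y$ is essential. The generator of $H^2(S^2;\Z)$ gives, up to sign, a class as in the hypothesis of Lemma~\ref{lemext}. So $F_\pm$ have dimension $4+2j$, and they map to $Y$ with degree $\pm1$.

Let $E\subset V$ be the exceptional divisor, which is a sphere bundle over $Z$. Let $e$ be its dual class, and let $\theta$ be the top class of $X$. We omit pull-back maps from the notation.

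\begin{lemma}\label{lemcount}
One of the following holds.

(i) There are at most two interior components, and each has dimension $2j$.

(ii) There is exactly one interior component $F_0$. It has dimension $2j+2$, and $|\chi(F_0)|=2^{j+1}$.
\end{lemma}

\begin{proof}
Since $X$ is aspherical, $H^*_{S^1}(M)$ is a module over $H^*(X)[t]$. By Part 1 of Theorem~\ref{thmloc}, equivariant extensions of a homogeneous basis of $H^*(V)$ form a basis of this module. Setting $t=1$ and using Part 2, we see that $\bigoplus_FH^*(F)$ is a free $H^*(X)$-module.

The ring $H^*(X)$ is local, so a direct summand of this module is free. Therefore $P_F=P_XQ_F$ for each $F$. Here $Q_F$ has nonnegative integer coefficients, constant term $1$, and degree $\dim F-2j$.

Because $F_\pm\to Y$ has degree $\pm1$, the graded module $H^*(Y)$ is a direct summand of $H^*(F_\pm)$. So $Q_{F_\pm}-P_B$ has nonnegative coefficients. We also have $P_V=(1+z^2)P_B+z^2+z^4$. Hence
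$$(Q_{F_-}-P_B)+z^2(Q_{F_+}-P_B)+\sum_{F\text{ interior}}z^{\lambda_F}Q_F=z^2+z^4.$$
So either there are at most two interior components, each with $Q_F=1$, or there is exactly one, with $Q_F=1+z^2$. Finally, $\chi(X)=(-2)^j$.
\end{proof}

\begin{lemma}\label{lemcubic}
Case (ii) holds. Moreover, there are $v\in H^2(B)$ and $F\in\{F_-,F_+\}$ such that $\int_Fe\,v\,\theta\neq0$.
\end{lemma}

\begin{proof}
Consider the cubic form $c(a)=\int_Ma^3\theta$ on the classes $a=v+\tau e$, where $v\in H^2(B)$ and $\tau\in\R$. On $V$ we have $v^3=0$, $\int v^2e=0$ and $\int ve^2=-\langle v,C\rangle$. Thus
\begin{equation}\label{eqcubic}
c(a)=\pm\,\tau^2\Big(-3\langle v,C\rangle+\tau\int_Ve^3\Big).
\end{equation}
Since $C\neq0$ in $H_2(B;\R)$, the two linear forms in this product are independent.

These classes satisfy $\int_Ma\,p^*\nu=0$. By Lemma~\ref{lemext}, each has a unique extension $\hat a$ with $a_{F_-}=a_{F_+}=0$, and $\hat a$ is linear in $a$. The class $\hat a^3\theta$ vanishes on $F_\pm$ for dimension reasons.

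In case (i), localization writes $c$ as a linear combination of at most two cubes $a_F^3$. Such a form is a multiple of one cube, or it has no repeated factor. This contradicts (\ref{eqcubic}).

So we are in case (ii). Write $a_0=a_{F_0}$ and $I(a)=\int_{F_0}a\,\theta$. Let $\mu\neq0$ be the product of the two normal weights of $F_0$. Localization gives
$$c(a)=a_0^2\,\big(3I(a)/\mu+\kappa a_0\big)$$
for some constant $\kappa$. Comparing factors with (\ref{eqcubic}), we find that $a_0$ is a nonzero multiple of $\tau$, and that $I(v)\neq0$ for some $v\in H^2(B)$. In particular, $e_0\neq0$ and $v_0=0$.

The class $\hat e\,\hat v\,\theta$ has degree less than $\dim M$, so its integral is zero. Localizing it and multiplying by $t$, we get
$$0=\pm\Big(\int_{F_-}e\,v\,\theta-\int_{F_+}e\,v\,\theta\Big)+\frac{e_0I(v)}{\mu}.$$
The last term is nonzero, and the lemma follows.
\end{proof}

Now let $\pi=\pi_1(B)$ act on its von Neumann algebra $\cN$ by left multiplication. Let $L$ be the exterior tensor product of nontrivial unitary rank one local systems on the $j$ factors of $X$. Then $H^*(X;L)$ is concentrated in degree $j$, where it has dimension $2^j$. We use the local system $\cA=\cN\otimes L$ on $Y$, and its pull-backs.

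\begin{lemma}\label{lemkernel}
For $F=F_\pm$, the kernel of the push-forward $H^*(F;\cA)\to H^*(Y;\cA)$ has dimension zero.
\end{lemma}

\begin{proof}
The sphere $Z$ is simply connected. So the blow-up formula adds two free modules of rank one to $H^*(B\times S^2;\cN)$. By the K\"unneth formula,
$$b(M)=2b(Y)+2^{j+1}.$$
We have $b(F_0)\geq|\chi(F_0)|=2^{j+1}$. Lemma~\ref{lemborel} then gives $b(F_-)+b(F_+)\leq2b(Y)$. Both push-forward maps are onto, because the degrees are $\pm1$. So both kernels have dimension zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmobs}]
Take $F$ as in Lemma~\ref{lemcubic}, and orient it so that $F\to Y$ has degree one. Let $s\in H^2(M)$ be its dual class. Let $m$ be the value of $s$ on a fiber of $E\to Z$.

The divisor $E$ is simply connected. So it lifts to a compact submanifold $\tilde E$ of the universal cover of $V$, and the translates $g\tilde E$ are pairwise disjoint. We choose the lift which lies over a lift $\tilde Z$ of $Z$ projecting to the class $C$. Let $\tilde e\in H^2(V;\Z\pi)$ and $\tilde c\in H^2(B;\Z\pi)$ be Poincar\'e dual to $\tilde E$ and to $C$.

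The push-forward of $\tilde e|_F$ to $Y$ is dual to the image of $s\cap[\tilde E\times X]$ under
$$\tilde E\times X\longrightarrow\tilde Z\times X\longrightarrow\tilde B\times X.$$
The first map is a sphere bundle, so this push-forward is $m\tilde c$. Passing to real coefficients, we get $\int_Fe\,v\,\theta=m\langle v,C\rangle$. Hence $m\neq0$. We also see that
$$u=(\tilde e-m\tilde c)|_F$$
pushes forward to zero.

The form $(x,y)\mapsto x^*y$ on $\cN$ and the metric on $L$ give a cup product pairing $\langle\ ,\ \rangle_F$ on $H^*(F;\cA)$. It has values in $\cN$, and it is $\cN$-linear in the second variable. Choose $\xi,\xi'\in H^j(X;L)$ whose Hermitian cup product is $\theta$.

By the projection formula, $u\xi'$ lies in the kernel considered in Lemma~\ref{lemkernel}. An $\cN$-linear map from a module of dimension zero to $\cN$ vanishes. So $\langle u\xi,u\xi'\rangle_F=0$. By the projection formula again, $u\xi$ and $u\xi'$ are orthogonal to the classes pulled back from $Y$. Therefore
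$$\langle\tilde e\xi,\tilde e\xi'\rangle_F=m^2\langle\tilde c\xi,\tilde c\xi'\rangle_F=m^2\sum_{g\in\pi}(C\cdot gC)\,g.$$
On the left, the coefficient of $g$ is the intersection number of $\tilde E$ and $g\tilde E$ with $s|_V$. It vanishes for $g\neq1$, because $\tilde E\cap g\tilde E=\emptyset$. Since $m\neq0$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thmword}}

Write $G=\langle a_1,\dots,a_h\mid r_1,\dots,r_l\rangle$, with $h\geq1$. We first build a $4$-manifold. The next lemma is a variant of the construction in \cite[Theorem~4.1]{Go}.

\begin{lemma}\label{lembase}
There are a closed essential symplectic $4$-manifold $B_0$, an injection $G\to\pi_1(B_0)$, and a symplectically immersed sphere $C_0\subset B_0$ such that:

1. $C_0$ is embedded except for one double point $b$. In a Darboux chart at $b$, it is the union of two distinct complex lines.

2. The map $\pi_1(C_0)\to\pi_1(B_0)$ is trivial.
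\end{lemma}

\begin{proof}
Let $\Sigma$ be a closed surface with standard generators $a_0,b_0,\dots,a_h,b_h$. Represent $b_1,\dots,b_h,r_1b_1,\dots,r_lb_1$ by loops $\gamma_i:\R/\Z\to\Sigma$ which avoid the handle carrying $a_0$ and $b_0$. Let $\rho$ be a closed $1$-form with period $0$ on each $a_i$ and period $1$ on each $b_i$. It has period $1$ on every $\gamma_i$.

Let $\Sigma'$ have genus two. Give it an area form which equals $dx\wedge dy$ on a nonseparating annulus $(-1,1)\times S^1$. Let $\rho'$ be a closed $1$-form on $\Sigma'$ which equals $dy$ there. For small $\epsilon>0$, the form $\omega_\Sigma+\omega_{\Sigma'}+\epsilon\rho\wedge\rho'$ is symplectic.

Choose small periodic functions $x_i$ with $\dot x_i=\epsilon(1-\rho(\dot\gamma_i))$. The form $dx+\epsilon\rho$ is positive on the loops $(\gamma_i,x_i)$ in $\Sigma\times(-1,1)$. After a $C^1$-small perturbation, these loops are embedded and disjoint. Their products with $S^1$ are then disjoint symplectic tori with trivial normal bundles.

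Let $B_0$ be the symplectic sum \cite{Go} of $\Sigma\times\Sigma'$, along each of these tori, with a rational elliptic surface along a regular fiber. The complement of this fiber is simply connected, so each sum kills exactly the normal closure of the image of $\pi_1$ of the torus. Thus
$$\pi_1(B_0)\cong(\Z^2*G)\times(\Z*\Z^2).$$

Take two closed $1$-forms with nonzero cup product supported in the unused handle of $\Sigma$. Take two more in a handle of $\Sigma'$ disjoint from the annulus. All four vanish near the tori, so they extend by zero to $B_0$. Their product has nonzero integral, so $B_0$ is essential.

Finally, let $C_0$ be a nodal fiber in one of the elliptic surfaces. It lies in a simply connected piece, which gives Part 2. For Part 1, choose the K\"ahler form of that surface to be constant near the node, in holomorphic coordinates in which the two branches are linear.
\end{proof}

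Put $\pi=\pi_1(B_0,b)$. Parametrize $C_0$ so that both poles map to $b$. Let $K$ be a small closed tubular neighborhood, in $B_0$, of the equator of $C_0$. Let $W$ be the complement of a slightly larger open tubular neighborhood, with $b$ in the interior of $W$. A circle has codimension three, so $\pi_1(W,b)=\pi$.

Choose a compatible metric which is standard in the Darboux chart at $b$. Let $\mathrm{Fr}\to W$ be the unitary frame bundle, and let $D(r)\subset\mathbb C^2$ be the ball of radius $r$. Apply Moser's argument to the exponential maps. For small $r$, this gives a smooth family of symplectic embeddings
$$\iota_f:D(r)\to B_0-K,\qquad f\in\mathrm{Fr}.$$
Each is centered at the base point of $f$, and $\iota_{fu}=\iota_f\circ u$ for $u\in U(2)$. For the standard frame $f_0$ at $b$, the map $\iota_0=\iota_{f_0}$ is the given chart. We take $r$ so small that $C_0$ meets its image only in the two lines.

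We will use the following form of isotopy extension. A path of symplectic embeddings of $D(r)$ is generated by Hamiltonians on the images, which we normalize to vanish at the centers. Cutting them off, we get a Hamiltonian isotopy with compact support in $B_0-K$ which induces the path on $D(r/2)$. This isotopy depends smoothly on parameters, and it is the identity for a constant path.

For each generator $a_i$, choose a loop in $\mathrm{Fr}$ based at $f_0$ whose projection represents $a_i$. Isotopy extension gives a Hamiltonian isotopy whose time one map $\psi_i$ is the identity on $\iota_0(D(r/2))$. For a word $w$, concatenate these isotopies and their reverses as prescribed by $w$. We get an isotopy $\varphi_s$, supported in $B_0-K$, from the identity to a composition $\psi_w$ of the maps $\psi_i^{\pm1}$. It satisfies $\varphi_s\circ\iota_0=\iota_{f(s)}$ on $D(r/2)$, where $f(s)$ is a loop in $\mathrm{Fr}$ whose projection represents $w$.

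Let $B$ be the symplectic blow-up of $B_0$ along $\iota_0(D(r/4))$, with exceptional sphere $A$. It is essential, and $\pi_1(B)=\pi$. Each $\psi_w$ defines a symplectomorphism of $B$ which is the identity near $A$ and near $K$. The proper transform $S$ of $C_0$ is an embedded symplectic sphere. It meets $A$ positively and transversally at its two poles, and nowhere else.

\begin{lemma}\label{lemisotopy}
If $w=1$ in $G$, then $\psi_w:B\to B$ is the time one map of a Hamiltonian $H_s$ which vanishes near $K$.
\end{lemma}

\begin{proof}
The loop $f(s)$ is homotopic, relative to its end points, to a loop $f_0u(s)$ with $u(s)\in U(2)$. For each $s$, apply isotopy extension in the direction of this homotopy, and let $\sigma_s$ be the time one map. Then $\sigma_0=\sigma_1=\mathrm{id}$. So $\sigma_s\varphi_s$ is a Hamiltonian isotopy from the identity to $\psi_w$, with compact support in $B_0-K$.

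On the ball $\iota_0(D(r/2))$, this isotopy is the linear map $u(s)$. Its Hamiltonian there is a Hermitian form plus a constant. So the isotopy and its Hamiltonian descend to the blow-up.
\end{proof}

We now define the manifolds $M_w$. Write $S$ as the union of two disjoint closed caps $D_-$ and $D_+$ around the poles, and an equatorial annulus whose closure lies in the interior of $K$. Let $q,q'\in S^2$ be antipodal points. Let $U$ and $U'$ be open disks around them with disjoint closures. Put
$$O=(B\times U)\cup(\mathrm{int}\,K\times S^2)\cup(B\times U').$$

Let $\beta:B\to[0,1]$ be $0$ near $D_-$ and $1$ near $D_+$. Let $\ell$ be a linear function on $S^2$ which vanishes at $q$ and whose time one flow takes $q$ to $q'$. Let $\Theta$ be the time one map of the Hamiltonian $\beta\ell$. On the set where $\ell=0$, this flow does not move the $B$ coordinate. So $\Theta(S\times\{q\})$ is a graph over $S$ which contains $D_-\times\{q\}$ and $D_+\times\{q'\}$. In particular, it lies in $O$.

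The circle acts on $B\times S^2$ by rotating $S^2$ about $q$, and it fixes $S\times\{q\}$. Choose a small invariant standard neighborhood $T$ of this sphere with $\Theta(T)\subset O$. Perform an equivariant symplectic blow-up inside $T$. The result $V_0$ is symmetric.

Define a symplectomorphism $\Psi_w$ of $O$ to be $\psi_w\times\mathrm{id}$ on $B\times U'$ and the identity elsewhere. It is smooth because $\psi_w$ is the identity near $K$. Let $V_w$ be the blow-up of $B\times S^2$ obtained by transporting the chosen blow-up by the embedding
$$\Psi_w\circ\Theta:T\to B\times S^2.$$
The size of the blow-up does not depend on $w$. Finally, let $X$ be a product of $n-3$ surfaces of genus two, and put
$$M_w=V_w\times X.$$
Equivalently, we get $M_w$ from the manifold of the empty word by cutting along $(B-K)\times\partial U'\times X$ and regluing by $\psi_w$. This is the description given in Remark~\ref{remexplicit}.

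Let $C_w\in\pi_2(B)$ be the class of the projection of the center of the blow-up $V_w$. It is represented by the map $S\to B$ which is the inclusion on the lower hemisphere and $\psi_w$ on the upper one.

\begin{lemma}\label{lemclass}
The class of $C_w$ in $H_2(B;\R)$ is nonzero and independent of $w$. If $w\neq1$ in $G$, then $C_w\cdot wC_w\neq0$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be the lift of $A$ over the base point $\tilde b$ of $\tilde B_0$. There is an orthogonal splitting
$$H_2(\tilde B;\Z)=H_2(\tilde B_0;\Z)\oplus\bigoplus_{g\in\pi}\Z\,g\tilde A,\qquad \tilde A\cdot\tilde A=-1.$$
By Part 2 of Lemma~\ref{lembase}, $C_0$ lifts to a nodal sphere in $\tilde B_0$ with both poles at $\tilde b$. Its translates are pairwise disjoint. So its class $c_0$ satisfies $c_0\cdot gc_0=0$ for $g\neq1$.

Applying $\varphi_s$ to the upper hemisphere gives a homotopy, in $B_0$, from $C_0$ to the blow-down of $C_w$. This homotopy fixes the lower pole and moves the upper pole around $w$. So the lift of $C_w$ has its lower pole on $\tilde A$ and its upper pole on $w\tilde A$. It meets the exceptional spheres nowhere else. Hence
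$$C_w=c_0-\tilde A-w\tilde A.$$
In $H_2(B;\R)$ this is $[C_0]-2[A]\neq0$. If $w\neq1$ in $G$, then $w\neq1$ in $\pi$, and
$$C_w\cdot wC_w=(\tilde A+w\tilde A)\cdot(w\tilde A+w^2\tilde A).$$
This is $-2$ if $w^2=1$, and it is $-1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmword}]
Suppose that $w=1$. Take $H_s$ from Lemma~\ref{lemisotopy}. Multiply it by a function on $S^2$ which is $1$ on $U'$ and $0$ on $U$. The time one map of the product is a symplectomorphism of $B\times S^2$ which restricts to $\Psi_w$ on $O$. So the embedding $\Psi_w\circ\Theta$ extends to a symplectomorphism of $B\times S^2$. Hence $V_w$ is symplectomorphic to $V_0$, and $M_w$ is symmetric.

If $w\neq1$, then Part 2 follows from Lemma~\ref{lemclass} and Theorem~\ref{thmobs}.
\end{proof}

\begin{remark}
The centers of the blow-ups have degree zero over $S^2$, so they are homologous by Lemma~\ref{lemclass}. They have the same normal bundle, and the blow-ups have the same size. By the blow-up formulas, the real cohomology ring of $M_w$, with its Chern classes and its symplectic class, does not depend on $w$.
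\end{remark}

\section{Proof of Theorem~\ref{thmcover}}

Let $N$ be a closed quotient of $\R^m$ by a group which acts freely and properly discontinuously by affine maps with integral linear parts. The integral covectors form a lattice bundle $\Lambda\subset T^*N$. The quotient $Y=T^*N/\Lambda$ is a closed aspherical symplectic manifold, and it fibers over $N$ with Lagrangian fibers.

Let $\mathcal E\to N$ be a complex vector bundle with structure group $SU(2)$. A connection on $\mathcal E$ determines a closed coupling form $\tau$ on $P(\mathcal E)$, which is an area form on each fiber (see \cite{St, GLS}). We put
$$M(\mathcal E)=Y\times_NP(\mathcal E),\qquad\omega=\omega_Y+\tau.$$

\begin{lemma}\label{lembundle}
The form $\omega$ is symplectic for every connection. If $\mathcal E$ is a sum of line bundles, then $M(\mathcal E)$ is symmetric. If $M(\mathcal E)$ is symmetric, then $c_2(\mathcal E)=-a^2$ for some $a\in H^2(N;\Z)$.
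\end{lemma}

\begin{proof}
Take a vector in the kernel of $\omega$. Pairing it with the Lagrangian fibers shows that it projects to zero in $N$. Pairing it with the sphere fibers then shows that it is tangent to a Lagrangian fiber. So it is in the kernel of $\tau$, and hence it is zero by the nondegeneracy of $\omega_Y$.

Connections form an affine space, and $[\tau]$ does not depend on the connection. By Moser's theorem, all these forms are symplectomorphic. If $\mathcal E$ splits, take a split connection. The rotation of the sphere fibers is then Hamiltonian.

Now suppose that $M(\mathcal E)$ is symmetric. Let $\eta=c_1(\mathcal O(1))$, so that $\eta^2=-c_2(\mathcal E)$. By Lemma~\ref{lemext}, the classes dual to $F_\pm$ are, up to sign, $\eta+a_\pm$ with $a_\pm\in H^2(Y;\Z)$. Their product is zero, because $F_-$ and $F_+$ are disjoint. By the Leray--Hirsch theorem, $a_-=-a_+$ and $c_2(\mathcal E)=-a_+^2$ on $Y$. Restrict this to the zero section $N\subset Y$.
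\end{proof}

Fix a set $\mathcal S$ of primes which is recursively enumerable but not recursive.

\begin{lemma}\label{lemdio}
There is a homomorphism $\Phi:\Z^d\otimes\Z^d\to\Z^c$ with this property. A prime $k$ lies in $\mathcal S$ if and only if $\Phi(x\otimes y)=(k,0,\dots,0)$ for some $x,y\in\Z^d$.
\end{lemma}

\begin{proof}
Every recursively enumerable set is Diophantine (Davis, Putnam, Robinson and Matiyasevich, see \cite{Ma}). After adding variables, we get a system of equations of degree at most two in $y_1,\dots,y_{d-1}$. It has an integer solution with $y_1=k$ exactly when $k\in\mathcal S$. We may include an equation saying that $y_1-2$ is a sum of four squares.

Homogenize the equations to quadratic forms $Q_l$, using a variable $y_0$. Choose integral bilinear forms $Q'_l$ with $Q'_l(y,y)=Q_l(y)$. Let the first component of $\Phi$ be $x_0y_1$. Let the other components be the $x_iy_j-x_jy_i$ and the $Q'_l(x,y)$.

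If $k\in\mathcal S$, take $x=y$ to be a solution with $y_0=1$ and $y_1=k$. Conversely, suppose that $\Phi(x\otimes y)=(k,0,\dots,0)$. Then $x$ and $y$ are nonzero integer multiples of one primitive vector $z$. All the $Q_l(z)$ vanish, and $z_0z_1$ divides $k$. The four squares equation gives $z_1/z_0\geq2$. As $k$ is prime, $z_0=\pm1$ and $z_1/z_0=k$. So $z/z_0$ is an integer solution, and $k\in\mathcal S$.
\end{proof}

Let $R^1,\dots,R^r$ be a basis of $\ker\Phi$. For $u,v\in\R^d$, let $R(u,v)\in\R^r$ have components $\sum R^l_{ij}u_iv_j$. Let $P$ be the quotient of $\R^d\times\R^d\times\R^r$ by the group of maps
$$(u,v,w)\mapsto(u+\alpha,\ v+\beta,\ w+\gamma+R(\alpha,v)),$$
where $\alpha,\beta,\gamma$ are integer vectors. This nilmanifold is a principal torus bundle over $T^{2d}$. Up to sign, its Euler classes are the independent classes $\sum R^l_{ij}\,du_i\wedge dv_j$. So $H^1(P;\Z)$ has basis $du_i,dv_j$.

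For $x,y\in\Z^d$, we also write $x=\sum x_i\,du_i$ and $y=\sum y_j\,dv_j$. The kernel of $H^2(T^{2d})\to H^2(P)$ is spanned by the Euler classes. Since $\mathcal S$ is not empty, there is therefore a class $\kappa\in H^2(P)$ such that
\begin{equation}\label{eqkappa}
x\cup y=k\kappa\quad\Longleftrightarrow\quad\Phi(x\otimes y)=(k,0,\dots,0).
\end{equation}

Let $N_0$ be the mapping torus of the involution
$$\sigma(u,v,w,\zeta)=(u,-v,-w,-\zeta)$$
of $P\times\R/\Z$. Let $N=N_0\times\R/\Z$, and call the last coordinate $\vartheta$. This manifold is of the kind considered at the beginning of the section. Its double cover $P\times T^3$ has nilpotent fundamental group and unipotent linear holonomy. So $\pi_1(M(\mathcal E))=\pi_1(Y)$ is virtually nilpotent for every $\mathcal E$.

Let $\Gamma=[N_0,SU(2)]$ be the group of homotopy classes of maps. Each $g\in\Gamma$ is the clutching function of a bundle $\mathcal E_g$ on $N$. We have
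$$c_2(\mathcal E_g)=\delta(g)\cup d\vartheta,$$
where $\delta:\Gamma\to H^3(N_0)$ is the homomorphism which pulls back a generator of $H^3(SU(2);\Z)$. The groups $\pi_i(S^3)$ are finite for $i>3$. So $\ker\delta$ is finite, by obstruction theory.

The double cover $P\times T^2\to N_0$ is injective on real cohomology. Let $\Omega\in H^3(N_0)$ be the class which pulls back to the invariant class $-2\kappa\cup d\zeta$.

\begin{lemma}\label{lemsplit}
Let $k$ be a prime.

1. If $k\in\mathcal S$, then $\mathcal E_\gamma$ is a sum of line bundles for some $\gamma$ with $\delta(\gamma)=k\Omega$.

2. If $k\Omega\cup d\vartheta=-a^2$ for an integral class $a$ on $N$, then $k\in\mathcal S$.
\end{lemma}

\begin{proof}
1. Take $x$ and $y$ from Lemma~\ref{lemdio}. The map $(u,v,w,\zeta)\mapsto(\sum y_jv_j,\zeta)$ induces a map from $N_0$ to the mapping torus of $-\mathrm{id}$ on $T^2$. This $3$-manifold has an integral class which restricts to the generator of $H^2(T^2;\Z)$. Its pull-back $a'\in H^2(N_0;\Z)$ becomes $y\cup d\zeta$ in the real cohomology of the double cover.

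Let $\mathcal L$ be the line bundle on $N$ with first Chern class $a=a'+x\cup d\vartheta$. On $N_0$, the bundle $\mathcal L\oplus\mathcal L^{-1}$ is pulled back from a $3$-manifold, so it is trivial there. Hence it is isomorphic to some $\mathcal E_\gamma$. On the double cover,
$$-a^2=-2\,x\cup y\cup d\zeta\cup d\vartheta.$$
By (\ref{eqkappa}), $\delta(\gamma)=k\Omega$.

2. Restrict $a$ to the fiber $P\times T^2$ of the mapping torus $N$, where $T^2$ has coordinates $\zeta$ and $\vartheta$. The restriction is integral and $\sigma$-invariant. So, as a real class, it has the form
$$a_P+x\cup d\vartheta+y\cup d\zeta,\qquad a_P\in H^2(P),\quad x,y\in\Z^d.$$
There is no term $d\zeta\cup d\vartheta$, because $\sigma$ changes its sign. The coefficient of $d\zeta\cup d\vartheta$ in the square is $2\,x\cup y$. Thus $x\cup y=k\kappa$. By (\ref{eqkappa}) and Lemma~\ref{lemdio}, $k\in\mathcal S$.
\end{proof}

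\begin{lemma}\label{lemroot}
The set $\delta^{-1}(\Omega)$ is finite and nonempty. For all but finitely many primes $k$, the map $g\mapsto g^k$ is a bijection from $\delta^{-1}(\Omega)$ to $\delta^{-1}(k\Omega)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemsplit}, the image of $\delta$ contains $k\Omega$ for two different primes $k$. So it contains $\Omega$. Both sets are then cosets of the finite group $\ker\delta$, and it is enough to prove injectivity.

Fix $g_0\in\delta^{-1}(\Omega)$. Choose $i\geq1$ such that $g_0^i$ centralizes $\ker\delta$, and put $\mu=i\,|\ker\delta|$. For $g\in\delta^{-1}(\Omega)$, we have $g^i\in g_0^i\ker\delta$, and so $g^\mu=g_0^\mu$. Hence $g^k$ determines $g$ whenever $k$ is prime to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcover}]
For $g\in\delta^{-1}(\Omega)$, consider $M(\mathcal E_g)$, with the epimorphism to $\Z$ given by the coordinate $\vartheta$. Its $k$-fold cyclic cover is obtained by the same construction from the affine manifold $N_0\times\R/k\Z$. Under the obvious diffeomorphism of this manifold with $N$, the pulled back bundle is $\mathcal E_{g^k}$. Let $\mathcal S_g$ be the set of primes $k$ for which the cover is symmetric.

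By Lemma~\ref{lembundle} and Part 2 of Lemma~\ref{lemsplit}, we have $\mathcal S_g\subset\mathcal S$. Conversely, by Part 1 of Lemma~\ref{lemsplit} and by Lemma~\ref{lemroot}, for all but finitely many $k\in\mathcal S$ there is a $g\in\delta^{-1}(\Omega)$ such that $\mathcal E_{g^k}$ splits. Then $k\in\mathcal S_g$ by Lemma~\ref{lembundle}.

So $\mathcal S$ is the union of a finite set and the finitely many sets $\mathcal S_g$. Since $\mathcal S$ is not recursive, one of the sets $\mathcal S_g$ is not recursive. For this $g$, the manifold $M=M(\mathcal E_g)$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem{BV} N. Berline and M. Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris 295 (1982), 539--541.

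\bibitem{CK} M. \v{C}adek, M. Kr\v{c}\'al, J. Matou\v{s}ek, L. Vok\v{r}\'inek and U. Wagner, \emph{Extendability of continuous maps is undecidable}, Discrete Comput. Geom. 51 (2014), 24--66.

\bibitem{Cho} Y. Cho, \emph{Unimodality of Betti numbers for Hamiltonian circle actions in dimension ten}, arXiv:2611.38693.

\bibitem{Go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem{GLS} V. Guillemin, E. Lerman and S. Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge University Press, 1996.

\bibitem{HK} T. Holm and L. Kessler, \emph{Circle actions on symplectic four-manifolds}, Comm. Anal. Geom. 27 (2019), 421--464.

\bibitem{Ka} Y. Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. 141 (1999), no. 672.

\bibitem{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

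\bibitem{L1} H. Li, \emph{$\pi_1$ of Hamiltonian $S^1$ manifolds}, Proc. Amer. Math. Soc. 131 (2003), 3579--3582.

\bibitem{L2} H. Li, \emph{The fundamental group of symplectic manifolds with Hamiltonian Lie group actions}, J. Symplectic Geom. 4 (2006), arXiv:math/0605133.

\bibitem{L3} H. Li, \emph{Implications of the first Chern class for certain Hamiltonian $S^1$-manifolds}, arXiv:2612.19779.

\bibitem{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Ma} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{Mc} D. McDuff, \emph{Hamiltonian $S^1$-manifolds are uniruled}, Duke Math. J. 146 (2009), 449--507.

\bibitem{ML} M. McLean, \emph{Computability and the growth rate of symplectic homology}, preprint, 2011.

\bibitem{Ro} J. Rotman, \emph{An introduction to the theory of groups}, 4th edition, Springer, 1995.

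\bibitem{Se} P. Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, International Press, 2008, 211--253.

\bibitem{St} S. Sternberg, \emph{Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang--Mills field}, Proc. Nat. Acad. Sci. U.S.A. 74 (1977), 5253--5254.

\end{thebibliography}
\end{document}
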